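\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\length}{length}

\title{Implicitizing rational hypersurfaces using contractions of Koszul cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give an elementary proof of the theorem of Bus\'e and Chardin
that recovers the implicit equation of a rational hypersurface with finitely
many base points from the determinant of a graded part of an approximation
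complex. The theorem is obtained in full, with its sharp degree bound. The
spectral sequences and higher local cohomology of the known proofs are replaced
by one division argument, applied twice, and by Macaulay's duality for a
complete intersection.
\end{abstract}

\section{Introduction}

To implicitize a rational map $\phi:\PP^{n-1}\dashrightarrow\PP^n$, given by
forms $f_0,\dots,f_n$ of degree $d$, is to find an equation $H$ of its image.
Besides Gr\"obner bases and resultants, one can use the syzygies of the $f_i$.
This idea is due to Sederberg and Chen \cite{SC95}, and it was justified for
several classes of surfaces in \cite{CGZ00} and \cite{BCD03}. Bus\'e and
Jouanolou \cite{BJ03} related it to the approximation complex $\Zc_\bullet$ of
Herzog, Simis and Vasconcelos \cite{HSV83}. They showed that suitable graded
parts of $\Zc_\bullet$ have determinant $H^{\deg\phi}$ when the base scheme
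$\Pc$ is finite and locally a complete intersection.

Bus\'e and Chardin \cite{BC05} then determined exactly when $\Zc_\bullet$ is
acyclic, for any finite $\Pc$. They also showed that one may work in any degree
\[
\nu\ \ge\ \nu_0:=(n-1)(d-1)-\indeg(I_\Pc),
\]
where $\indeg(I_\Pc)$ is the least degree of a nonzero form in the ideal of
$\Pc$. This bound is sharp \cite{BCJ09}; see \cite{Cha05} for a survey. Their
proof computes the local cohomology of all the Koszul cycles by spectral
sequences and local duality, and inserts the result into two further spectral
sequences. It also relies on the characterization of acyclicity by proper
sequences \cite{HSV83} and on a degree formula involving Hilbert--Samuel
multiplicities. The later extensions known to us, such as \cite{BCS10} and
\cite{CW26}, follow the same cohomological route.

Here we prove the theorem without these tools. Division with respect to the last
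variable gives a criterion for exactness (Lemma \ref{division}). Applied to the
Koszul cycles, it shows that $\Zc_\bullet$ is acyclic. Applied to the same cycles
modulo a linear form, it shows that the symmetric algebra has no torsion
supported at the irrelevant ideal in degrees $\ge\nu_0$. Counting dimensions
along the maps that occur in the criterion gives the degree of the determinant
and the converse to acyclicity.

We have not found the second application or this count elsewhere, but the other
ingredients have precedents. Lemma \ref{division} abstracts the induction on the
number of generators used for proper sequences in \cite{HSV83}, and is close to
the use of leading terms in \cite{HRT01}. It is stated for the linear complexes
of the Bernstein--Gelfand--Gelfand correspondence (see \cite{EFS03}). General
generators are chosen as in \cite{BC05}, and the complete intersection formed by
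$n-1$ of them is used in \cite{BCJ09} to prove that $\nu_0$ is sharp. Lemma
\ref{residual} is a case of the Cayley--Bacharach theorem \cite{DGO85,EGH96},
which we reprove with the pairing of Scheja and Storch \cite{SS75}. The
contribution of the Rees algebra to the determinant is computed in \cite{BJ03}.
The description of the extraneous factor by the kernel of the map from the
symmetric algebra to the Rees algebra, and the linear form attached to a base
point, come from \cite{BCJ09}.

Sections \ref{curves} and \ref{surfaces} state the result for curves and surfaces
and illustrate the origin of the bound. Section \ref{general} contains the
general statement and the whole proof, and does not depend on them.

\medskip
Throughout, the ground field $\KK$ is arbitrary.

\section{Implicitization of rational plane curves}\label{curves}

Let $f_0,f_1,f_2\in\KK[X_1,X_2]$ be forms of degree $d$ whose greatest common
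divisor has degree $\gamma<d$, and let $H$ be an equation of the curve they
parameterize.

\subsection{The method}

A syzygy $(a_0,a_1,a_2)$ of the $f_i$ defines a moving line
$a_0T_0+a_1T_1+a_2T_2$. Restricted to syzygies whose entries have degree $\nu$,
this assignment is the first map of a complex $(\Zc_\bullet)_{[\nu]}$ of free
$\KK[T_0,T_1,T_2]$-modules, which is defined at the start of Section
\ref{general}.

\begin{theorem}
For every $\nu\ge d-1-\gamma$ the determinant of $(\Zc_\bullet)_{[\nu]}$ is
$H^{\deg\phi}$, and it has degree $d-\gamma$.
\end{theorem}

\begin{proof}
The ideal of the base scheme is generated by the greatest common divisor, so this
is Theorem \ref{main} for $n=2$.
\end{proof}

\subsection{An example}

Take $(f_0,f_1,f_2)=(X_1^3,\,X_1^2X_2,\,X_1X_2^2)$, as in \cite{BC05}. We may use
$\nu=1$. The moving lines of this degree are spanned by $X_2T_0-X_1T_1$ and
$X_2T_1-X_1T_2$. The complex reduces to their $2\times2$ coefficient matrix,
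whose determinant is $T_0T_2-T_1^2$ up to sign.

\section{Implicitization of rational surfaces}\label{surfaces}

Now let $f_0,\dots,f_3\in\KK[X_1,X_2,X_3]$ be forms of degree $d$ without common
factor, which parameterize a surface $H=0$. Let $I$ be the ideal they generate
and $\Pc$ the finite scheme it defines.

\subsection{The method}

\begin{theorem}
Acyclicity of $\Zc_\bullet$ is equivalent to $\Pc$ being locally defined by three
equations. When this holds and $\nu\ge\nu_0=2d-2-\indeg(I_\Pc)$, the determinant
of $(\Zc_\bullet)_{[\nu]}$ is a multiple of $H^{\deg\phi}$ of degree
$d^2-\deg\Pc$ that does not depend on $\nu$. The quotient is constant exactly
when $\Pc$ is locally a complete intersection.
\end{theorem}

\begin{proof}
This is Theorem \ref{main} for $n=3$.
\end{proof}

The bound has a classical meaning. Two general combinations of the $f_i$ generate
an ideal $J$ that defines a scheme of degree $d^2$ containing $\Pc$. The residual
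scheme is defined by $J:I$ and has degree $d^2-\deg\Pc$. By the Cayley--Bacharach
theorem, it imposes independent conditions on forms of degree $\nu$ as soon as no
nonzero form of degree $2d-3-\nu$ vanishes on $\Pc$, that is, as soon as
$\nu\ge\nu_0$. This is the only property of $\nu_0$ that the proof uses.

\subsection{Examples}

\subsubsection{No base points}
Here $J:I=J$, and the Hilbert function of this complete intersection first
reaches $d^2$ in degree $2d-2=\nu_0$.

\subsubsection{A cubic surface}
The following parameterization is studied in \cite{BCD03,BC05,Cha05}. With
$q=X_2(X_1+X_3)$, take
\[
(f_0,f_1,f_2,f_3)=(X_1X_3^2,\ X_2q,\ X_1q,\ X_3q).
\]
Then $I_\Pc=(X_1X_3^2,q)$ and $\nu_0=2$. For $J=(f_0,f_1)$ we find
$J:I=(X_1X_3^2,X_2)$. The residual scheme has Hilbert function $1,2,3,3,\dots$,
which becomes constant in degree $\nu_0$. Its final value is the degree of the
surface.

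\section{Implicitization of rational hypersurfaces}\label{general}

Let $n\ge2$, $A=\KK[X_1,\dots,X_n]$, $\mm=(X_1,\dots,X_n)$,
$B=\KK[T_0,\dots,T_n]$ and $S=A\otimes_\KK B$. Let $f_0,\dots,f_n\in A$ be forms
of degree $d\ge1$, and assume that the ideal $I$ they generate defines a finite,
possibly empty, scheme $\Pc=\Proj(A/I)$. We write $I_\Pc$ for the saturation of
$I$. For $p\in\Pc$ we put $d_p=\dim_\KK\mathcal{O}_{\Pc,p}$, and we set
\[
\nu_0=(n-1)(d-1)-\indeg(I_\Pc),\qquad \delta=d^{n-1}-\sum_{p\in\Pc}d_p .
\]

Let $\Lambda$ be the exterior algebra over $\KK$ on $e_0,\dots,e_n$. The
contraction $\iota_j$ is defined by $\iota_j(a+e_j\wedge b)=b$ for $a,b$ not
involving $e_j$. The contractions anticommute and have square zero, so the same
holds for
\[
u=\sum_jf_j\iota_j\qquad\text{and}\qquad v=\sum_jT_j\iota_j .
\]
The Koszul cycles $Z=\bigoplus_iZ_i$, the kernel of $u$ on $A\otimes\Lambda$, are
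therefore stable under every $\iota_j$. The \emph{approximation complex} is
$\Zc_\bullet=(Z\otimes_\KK B,v)$, and
\[
M:=H_0(\Zc_\bullet)=S/v(\Zc_1)=\Sym_A(I).
\]
The subscript $[\nu]$ selects the elements whose coefficients have degree $\nu$
in the $X_i$. Thus $(\Zc_\bullet)_{[\nu]}$ is a finite complex of finite free
$B$-modules whose maps have linear entries. A complex is \emph{acyclic} if
$H_i=0$ for all $i>0$.

Besides basic properties of regular sequences and Koszul complexes, we use three
classical facts.
\begin{itemize}
\item[(F1)] (Macaulay; see \cite[Chapter 21]{Eis95}, \cite{EGH96}.) Let $C$ be the
quotient of $A$ by a regular sequence of forms of degrees $a_1,\dots,a_n\ge1$, and
let $s=\sum(a_i-1)$. Then $\dim_\KK C=\prod a_i$ and $\dim_\KK C_s=1$, and the
pairing that sends $(a,b)$ to the component of degree $s$ of $ab$ is
nondegenerate.
\item[(F2)] (\cite[Appendix A]{GKZ94}.) For a finitely generated torsion
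$B$-module $N$, put $[N]=\prod_\pi\pi^{\length N_{(\pi)}}$, where $\pi$ runs over
the irreducible polynomials up to scalars. This polynomial is defined up to
$\KK^\times$ and is multiplicative in short exact sequences. The determinant of a
finite free resolution of $N$ equals $[N]$. It is an alternating product
$\Delta_1\Delta_2^{-1}\Delta_3\cdots$, where $\Delta_i$ is a nonzero minor of the
$i$-th map, of size equal to the rank of that map.
\item[(F3)] (\cite{Mic64}.) The symmetric algebra of an ideal generated by a
regular sequence coincides with its Rees algebra.
\end{itemize}

All the objects we consider, including the closed image and the degree of $\phi$,
are compatible with extension of the ground field, and so is the number of local
equations of $\Pc$. \emph{In the lemmas and proofs we therefore assume that $\KK$
is algebraically closed.}

For $p\in\Pc$, let $I_p$ be the ideal of $\Pc$ in the local ring
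$(\mathcal{O}_p,\mm_p)$ of $\PP^{n-1}$, and let $\mu_p$ be its minimal number of
generators. We have $\mu_p\ge n-1$, with equality exactly when $\Pc$ is a complete
intersection at $p$. Let $Z_1(p)\subset\KK^{n+1}$ be the space of values of the
syzygies at a coordinate vector of $p$. Taking the fiber at $p$ of the
presentation of $I$ gives $I_p/\mm_pI_p\simeq\KK^{n+1}/Z_1(p)$, so
\begin{equation}\label{fiber}
\dim Z_1(p)=n+1-\mu_p .
\end{equation}

Applying one invertible linear substitution to both the $f_i$ and the $T_i$ is a
change of coordinates in $\PP^n$. After the dual substitution on the $\iota_j$, it
leaves $u$ and $v$ unchanged. We first use this freedom.

\begin{lemma}\label{generators}
After such a substitution, the following hold with $J=(f_0,\dots,f_{n-2})$.
\begin{enumerate}
\item[\rm(a)] There is a linear form $\ell\in A$ such that
$\ell,f_0,\dots,f_{n-2}$ generate an $\mm$-primary ideal, and hence form a regular
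sequence in any order.
\item[\rm(b)] If $\mu_p\le n$ for all $p\in\Pc$, then $J:f_{n-1}=J:I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the new forms one after another, with linearly independent coefficient
vectors. Require that $f_j$ vanish identically on no irreducible component of
$V(f_0,\dots,f_{j-1})\setminus\Pc$. Require also, for each $p\in\Pc$, that it
enlarge the span of $f_0,\dots,f_{j-1}$ in $I_p/\mm_pI_p$, unless that span is
already everything. At each step this excludes finitely many proper subspaces of
$\KK^{n+1}$.

Then $V(J)$ is finite, and any $\ell$ that vanishes at none of its points
satisfies (a). Moreover $V(J,f_{n-1})$ equals $\Pc$ as a set, and as a scheme
under the hypothesis of (b). In that case $\ell^kI\subset(J,f_{n-1})$ for some
$k$. So $hf_{n-1}\in J$ implies $\ell^khI\subset J$, and then $hI\subset J$ by (a).
\end{proof}

We fix these choices from now on. The next lemma accounts for the value of
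$\nu_0$.

\begin{lemma}\label{residual}
The $\KK[\ell]$-modules $I_\Pc/J$ and $A/(J:I)$ are graded free of rank $\delta$,
and the second has a basis in degrees $\le\nu_0$. Consequently, for
$\nu\ge\nu_0$,
\[
\dim(I/J)_{\nu+d}\le\delta=\dim\bigl(A/(J:I)\bigr)_\nu
\qquad\text{and}\qquad A_{\nu+1}=\ell A_\nu+(J:I)_{\nu+1}.
\]
\end{lemma}

\begin{proof}
Put $R=A/J$ and $s=(n-1)(d-1)$. A homogeneous basis of $R/\ell R$ lifts to a basis
of $R$ over $\KK[\ell]$. By (F1) it has $d^{n-1}$ elements, exactly one of which
has degree $s$. Let $\tau:R\to\KK[\ell]$ be the coordinate along that element; it
lowers degrees by $s$. The Gram determinant of $(a,b)\mapsto\tau(ab)$ is
homogeneous, and it is nonzero modulo $\ell$ by (F1). It is therefore a nonzero
constant, and the pairing is perfect over $\KK[\ell]$.

Since $(J,\ell)$ is $\mm$-primary and $I_\Pc\supset J$ is saturated, $\ell$ is a
nonzerodivisor on $A/I_\Pc$. So $A/I_\Pc$ is free over $\KK[\ell]$, of rank
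$\sum d_p$, and $\mathfrak a=I_\Pc/J$ is a free direct summand of $R$ of rank
$\delta$. Hence the map
\[
R\longrightarrow\Hom_{\KK[\ell]}(\mathfrak a,\KK[\ell]),\qquad
h\longmapsto\bigl(a\mapsto\tau(ha)\bigr),
\]
is onto. As $\mathfrak a$ is an ideal and the pairing is perfect, the kernel is
the annihilator $(J:I_\Pc)/J$ of $\mathfrak a$. We have $J:I_\Pc=J:I$, because
$\ell^kI_\Pc\subset I$ for some $k$. A homogeneous basis of $\mathfrak a$ lies in
degrees $\ge\indeg(I_\Pc)$, so the dual basis of $A/(J:I)$ lies in degrees
$\le s-\indeg(I_\Pc)=\nu_0$.
\end{proof}

Let $V$ be a vector space and let $Y=\bigoplus_iY_i$, with
$Y_i\subset V\otimes\Lambda^i$, be a subspace stable under all contractions. For
$-1\le j\le n$ we denote by $Y^j$ the set of elements of $Y$ that involve only
$e_0,\dots,e_j$. For $j\ge 0$ we have exact sequences
\begin{equation}\label{contraction}
0\longrightarrow Y^{j-1}_{i+1}\longrightarrow Y^j_{i+1}
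\xrightarrow{\ \iota_j\ }Y^{j-1}_i .
\end{equation}

\begin{lemma}\label{division}
Fix $i\ge1$. If $\iota_j:Y^j_{i+1}\to Y^{j-1}_i$ is onto for $0\le j\le n$, then
$H_i(Y\otimes B,v)=0$.
\end{lemma}

\begin{proof}
We show that a cycle $z\in Y^j_i[T_0,\dots,T_j]$ is a boundary, by induction on
$j$ and then on the degree $r$ of $z$ in $T_j$. For $j=-1$ we have $z=0$.
Otherwise let $z_r$ be the coefficient of $T_j^r$ in $z$. The coefficient of
$T_j^{r+1}$ in $v(z)=0$ is $\iota_j(z_r)$, so
$z_r\in Y^{j-1}_i[T_0,\dots,T_{j-1}]$. If $r=0$, the induction on $j$ applies. If
$r>0$, write $z_r=\iota_j(y)$ with $y\in Y^j_{i+1}[T_0,\dots,T_{j-1}]$. Then
$z-v(T_j^{r-1}y)$ is a cycle in $Y^j_i[T_0,\dots,T_j]$ of degree less than $r$ in
$T_j$.
\end{proof}

For the Koszul cycles, the images of the contractions are easy to find.

\begin{lemma}\label{images}
The image of $\iota_j:Z^j_{i+1}\to Z^{j-1}_i$ is
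\begin{enumerate}
\item[\rm(a)] the ideal $(f_0,\dots,f_{j-1}):f_j$, if $i=0$;
\item[\rm(b)] all of $Z^{j-1}_i$, if $i\ge1$ and $(i,j)\ne(1,n)$;
\item[\rm(c)] the set of $b\in Z^{n-1}_1$ with $\iota_{n-1}(b)\in J:I$, if
$(i,j)=(1,n)$. The cokernel is then isomorphic to $(J:f_{n-1})/(J:I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,b$ involving only $e_0,\dots,e_{j-1}$ we have
\[
u(a+e_j\wedge b)=u(a)+f_jb-e_j\wedge u(b).
\]
So $b\in Z^{j-1}_i$ lies in the image if and only if $f_j$ kills its class in the
Koszul homology $H_i(f_0,\dots,f_{j-1};A)$. This gives (a). It gives (b) for
$j<n$, since $f_0,\dots,f_{j-1}$ is then a regular sequence.

As the Koszul complex of $f_0,\dots,f_{n-2}$ resolves $A/J$, that of
$f_0,\dots,f_{n-1}$ has the homology of $A/J\xrightarrow{f_{n-1}}A/J$. This
homology vanishes for $i\ge2$, which completes (b). For $i=1$ it is identified
with $(J:f_{n-1})/J$ by $b\mapsto\iota_{n-1}(b)$. An element $h$ of $J:f_{n-1}$
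satisfies $f_nh\in J$ exactly when $h\in J:I$, and (c) follows.
\end{proof}

We can now state the main theorem of \cite{BC05}. It is stated there for $n\ge3$
and $\KK$ infinite; as in \cite{BCJ09}, these restrictions are not needed.

\begin{theorem}[Bus\'e--Chardin]\label{main}
Assume that $\Pc$ is finite or empty, and let $\nu\ge\nu_0$.
\begin{enumerate}
\item[\rm(1)] The complex $\Zc_\bullet$ is acyclic exactly when $\Pc$ is locally
defined by $n$ equations.
\item[\rm(2)] We have $H^0_\mm(\Sym_A(I))_{[\nu]}=0$. Acyclicity of
$(\Zc_\bullet)_{[\nu]}\otimes_B\KK(T_0,\dots,T_n)$ is equivalent to its exactness,
and to acyclicity of $\Zc_\bullet$.
\item[\rm(3)] Suppose that $\Pc$ is locally defined by $n$ equations. Then
$D=\det((\Zc_\bullet)_{[\nu]})$ is a nonzero form in $B$ of degree
$d^{n-1}-\sum_{p\in\Pc}d_p$, which up to $\KK^\times$ does not depend on $\nu$. It
factors as $D=H^{\deg\phi}G$ with $G\in B$, where $H$ is an equation of the closed
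image $\Hc$ of $\phi=(f_0:\dots:f_n)$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\Pc$ is locally a complete intersection;
\item[\rm(ii)] $\Pc$ is locally of linear type;
\item[\rm(iii)] $G\in\KK^\times$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Here $H^0_\mm$ denotes the submodule of elements killed by a power of $\mm$.
Condition (ii) means that the symmetric and Rees algebras of $I$ define the same
subscheme of $\PP^{n-1}\times\PP^n$. If $\phi$ is not generically finite,
$H^{\deg\phi}$ is to be read as $1$. Note that (2) makes no assumption on the
number of local equations.

\begin{proof}
\emph{Step 1: acyclicity.}
Suppose that $\mu_p\le n$ for all $p$. Then $J:f_{n-1}=J:I$ by Lemma
\ref{generators}, so the maps of Lemma \ref{images} are onto for all $i\ge1$. By
Lemma \ref{division}, $\Zc_\bullet$ is acyclic.

\medskip
\emph{Step 2: torsion.}
With no assumption on the $\mu_p$, we show that
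\begin{equation}\label{injective}
\ell:M_{[\nu]}\longrightarrow M_{[\nu+1]}\quad\text{is injective for all }
\nu\ge\nu_0 .
\end{equation}
Then no power of $\ell$ kills a nonzero element of $M_{[\nu]}$, and so
$H^0_\mm(M)_{[\nu]}=0$.

Let $Y$ be the image of $Z_{[\nu+1]}$ in $(A/\ell A)_{\nu+1}\otimes\Lambda$. We
check the hypothesis of Lemma \ref{division} for $i=1$. It is enough to lift each
$\bar b\in Y^{j-1}_1$ to an element of $\iota_j(Z^j_2)$ of degree $\nu+1$. Note
that $\bar b$ is a syzygy of $f_0,\dots,f_{j-1}$ over $A/\ell A$.

If $j<n$, these forms are a regular sequence in $A/\ell A$. So $\bar b$ is a
combination of Koszul syzygies and lifts to $Z^{j-1}_1$, which equals
$\iota_j(Z^j_2)$ by Lemma \ref{images}(b).

If $j=n$, Lemma \ref{residual} lets us lift the coefficient $\iota_{n-1}(\bar b)$
to some $h\in(J:I)_{\nu+1}$. By Lemma \ref{images}(a) there is $b'\in Z^{n-1}_1$
of degree $\nu+1$ with $\iota_{n-1}(b')=h$. The difference between $\bar b$ and
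the class of $b'$ lies in $Y^{n-2}_1$, so by the previous case it lifts to some
$b''\in Z^{n-2}_1$. Now $b'+b''$ lifts $\bar b$, and it lies in $\iota_n(Z^n_2)$
by Lemma \ref{images}(c).

Thus $H_1(Y\otimes B,v)=0$. Let $F\in S_{[\nu]}$ satisfy $\ell F=v(z)$ with
$z\in(\Zc_1)_{[\nu+1]}$. Modulo $\ell$, the element $z$ is a cycle of
$Y\otimes B$, hence a boundary. So
\[
z=v(y)+\ell z'\qquad\text{with } y\in\Zc_2,\ z'\in S\otimes\Lambda^1 .
\]
Applying $u$ gives $\ell u(z')=0$, so $z'\in\Zc_1$. Applying $v$ gives
$\ell F=\ell v(z')$. Hence $F\in v(\Zc_1)$, which proves \eqref{injective}.

\medskip
\emph{Step 3: ranks.}
Put $P_j(t)=\sum_i\dim(Z^j_i)_{[\nu]}\,t^i$. The coefficients of $P_n$ are the
ranks of the terms of $(\Zc_\bullet)_{[\nu]}$. By \eqref{contraction} and Lemma
\ref{images},
\begin{equation}\label{count}
P_{n-1}=(1+t)P_{n-2}-\alpha t,\qquad P_n=(1+t)P_{n-1}-c_0t-c_1t^2,
\end{equation}
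where $\alpha$, $c_0$ and $c_1$ are the respective dimensions in degree $\nu$ of
\[
A/(J:f_{n-1}),\qquad A/\bigl((J,f_{n-1}):f_n\bigr),\qquad (J:f_{n-1})/(J:I).
\]
Multiplication by $f_{n-1}$ and by $f_n$ identifies the first two modules with
$(J,f_{n-1})/J$ and $I/(J,f_{n-1})$, raising degrees by $d$. Lemma \ref{residual}
therefore gives
\begin{equation}\label{inequality}
\alpha+c_0=\dim(I/J)_{\nu+d}\ \le\ \delta=\dim\bigl(A/(J:I)\bigr)_\nu=\alpha+c_1 .
\end{equation}

Suppose that $(\Zc_\bullet)_{[\nu]}\otimes_B\KK(T_0,\dots,T_n)$ is acyclic, as it
certainly is when $\Zc_\bullet$ is. Then $M_{[\nu]}$ has rank
$P_n(-1)=c_0-c_1\le0$ over $B$. So $M_{[\nu]}$ is a torsion module and the
localized complex is exact.

This forces $\mu_p\le n$ for all $p$. Indeed, suppose that $\mu_p=n+1$. Then
$I\ne J$, so $A/(J:I)\ne0$ and $\nu\ge\nu_0\ge0$ by Lemma \ref{residual}. By
\eqref{fiber} every syzygy vanishes at $p$. Evaluation at $p$ thus maps
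$M_{[\nu]}$ onto $B$, which is impossible for a torsion module. Together with
Steps 1 and 2, this proves (1) and (2).

\medskip
\emph{Step 4: the determinant.}
From now on $\mu_p\le n$ for all $p$. Then $(\Zc_\bullet)_{[\nu]}$ resolves the
torsion module $M_{[\nu]}$, so its determinant is the nonzero polynomial
$[M_{[\nu]}]$ by (F2). We have $c_1=0$ by Lemma \ref{generators}, so
\eqref{inequality} gives $c_0=0$ and $\alpha=\delta$. Hence $P_n=(1+t)P_{n-1}$.
Since the complex is generically exact, the coefficients of $P_{n-1}$ are the
ranks of its successive maps, and thus the degrees of the forms
$\Delta_1,\Delta_2,\dots$ in (F2). By \eqref{count}, the determinant is a form of
degree
\[
P_{n-1}(-1)=\alpha=\delta .
\]
By \eqref{injective}, $[M_{[\nu]}]$ divides $[M_{[\nu+1]}]$. Both have degree
$\delta$, so they agree up to a scalar. In the remaining steps we may therefore
take $\nu$ as large as we wish.

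\medskip
\emph{Step 5: the factor $H^{\deg\phi}$.}
Write the Rees algebra as $\Rc=A[f_0w,\dots,f_nw]=S/\mathfrak P$, where $w$ is an
indeterminate. It is a domain of dimension $n+1$. The ideal $\mathfrak P$ is
bihomogeneous, $\mathfrak P\cap A=0$, and $\mathfrak P\cap B$ is the ideal of
$\Hc$. With $N=\ker(M\to\Rc)$ we have
\[
D=[\Rc_{[\nu]}]\,[N_{[\nu]}].
\]
If $\phi$ is not generically finite, then $\Rc_{[\nu]}$ is killed by an ideal of
height at least two, and $[\Rc_{[\nu]}]=1$.

Otherwise $\Rc_{[0]}=B/(H)$ has fraction field $E=\KK(\Hc)(f_0w)$, and
$[\Rc_{[\nu]}]=H^m$, where $m$ is the dimension of the $E$-span of $A_\nu$ in the
fraction field of $\Rc$. After division by $X_1^\nu$, this is the span of the
monomials of degree $\le\nu$ in the $X_i/X_1$. These ratios generate the field
$\KK(\PP^{n-1})(f_0w)$ over $E$. That extension has degree $\deg\phi$, because
$f_0w$ is transcendental over $\KK(\PP^{n-1})$. So $m=\deg\phi$ for large $\nu$.
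In both cases $D=H^{\deg\phi}G$, with $G=[N_{[\nu]}]$ for all large $\nu$.

\medskip
\emph{Step 6: the factor $G$.}
The implication (i)$\Rightarrow$(ii) is (F3).

Assume (ii). Then $N$ is killed by $\mm^k(T_0,\dots,T_n)^k$ for some $k$. Since
$N$ is finitely generated, $N_{[\nu]}\subset\mm^kN$ for large $\nu$. So
$N_{[\nu]}$ is killed by $(T_0,\dots,T_n)^k$, an ideal of height at least two, and
(iii) follows.

Finally, assume that (i) fails, so that $\mu_p=n$ for some $p$. By \eqref{fiber},
$Z_1(p)$ is spanned by one nonzero vector $(\lambda_0,\dots,\lambda_n)$. Put
$L=\sum\lambda_iT_i$, let $\mathfrak p\subset A$ be the ideal of $p$, and let
$\mathfrak q=\mathfrak pS+LS$. Then $\mathfrak q$ is a prime ideal containing
$v(\Zc_1)$, with $\dim S/\mathfrak q=n+1$ and $\mathfrak q\cap B=(L)$.

The primes $\mathfrak P$ and $\mathfrak q$ have the same dimension, and they
differ because $\mathfrak q\cap A\ne0$. So there is a bihomogeneous
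$F\in\mathfrak P\setminus\mathfrak q$. Multiplying by a power of
$\ell\notin\mathfrak q$, we may assume that its degree $\nu$ in the $X_i$ is large.
The annihilator in $B$ of the class of $F$ in $N_{[\nu]}$ is contained in
$\mathfrak q\cap B=(L)$. Hence $(N_{[\nu]})_{(L)}\ne0$, so $L$ divides $G$ and
(iii) fails.
\end{proof}

The proof also gives the sizes of the matrices in the algorithms of \cite{BC05}.
By Step 4, the minor $\Delta_{i+1}$ has size $\dim(Z^{n-1}_i)_{[\nu]}$, the number
of independent Koszul $i$-cycles of degree $\nu$ on $n$ general combinations of
the $f_j$.

\end{document}
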